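\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\FR}{\ensuremath{(\mathrm F\mathbb R)}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}

\title{The theorems of Paulin and Sela for lacunary hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a lacunary hyperbolic group, with no restriction on torsion.
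We prove that if its outer automorphism group is not locally finite, then $G$ splits over a locally virtually cyclic subgroup.
If $G$ does not split over a locally finite subgroup, we show that it is co-Hopfian, and that every finitely generated subgroup of $\Out(G)$ embeds in the outer automorphism group of an approximating hyperbolic group.
In particular, Serre's property (FA) can replace the fixed point property on $\R$-trees in two theorems of Coulon and Guirardel.
An example shows that the edge groups cannot be required to be finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lacunary hyperbolic groups were defined by Ol'shanski\u\i, Osin and Sapir as the finitely generated groups having an $\R$-tree among their asymptotic cones \cite{OOS}.
Such a group $G$ is the direct limit of hyperbolic groups $G_k$, each of which agrees with $G$ on a ball much larger than its hyperbolicity constant.
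The finite subgroups of $G_k$ may grow without bound, and $G$ may contain infinite locally finite subgroups.

For a hyperbolic group, automorphisms and monomorphisms are governed by splittings.
By Paulin's theorem and Rips theory, a hyperbolic group with infinite outer automorphism group splits over a virtually cyclic subgroup \cite{Pau,BF95}.
By a theorem of Sela, extended to groups with torsion by Moioli, a one-ended hyperbolic group is co-Hopfian \cite{Sel,Moi}.

Coulon and Guirardel obtained counterparts of these results under the assumption that $G$ has property \FR, i.e.\ fixes a point whenever it acts on an $\R$-tree.
They showed that $\Out(G)$ is then locally finite, though possibly infinite, and that $G$ is co-Hopfian \cite{CG}.
They left open the structure of $\Out(G)$ in the absence of \FR, pointing out that Rips theory does not apply to the $\R$-trees they construct.
Our first result is the analogue of Paulin's theorem for all lacunary hyperbolic groups.

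\begin{mthm}[see Theorem~\ref{res: paulin}]\label{thmA}
Let $G$ be a lacunary hyperbolic group.
If $\Out(G)$ is not locally finite, then $G$ splits over a subgroup all of whose finitely generated subgroups are virtually cyclic.
\end{mthm}

The role of one-ended groups is played by the groups that do not split over a locally finite subgroup.
Their outer automorphism groups are locally modelled on those of the groups $G_k$.

\begin{mthm}[see Theorem~\ref{res: structure}]\label{thmB}
Let $G=\varinjlim G_k$ be a lacunary hyperbolic group that does not split over a locally finite subgroup.
Then every finitely generated subgroup of $\Out(G)$ lifts isomorphically to $\Out(G_k)$ for all large $k$.
Moreover, every torsion subgroup of $\Out(G)$ is locally finite.
\end{mthm}

Some hypothesis is needed.
If $Q$ is one of the infinite torsion groups of \cite{OOS}, then $Q*\Z$ is lacunary hyperbolic and $\Out(Q*\Z)$ contains $Q$.
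The same hypothesis gives the analogue of Sela's theorem.

\begin{mthm}[see Theorem~\ref{res: cohopf}]\label{thmC}
A lacunary hyperbolic group that does not split over a locally finite subgroup is co-Hopfian.
\end{mthm}

In particular, a lacunary hyperbolic group with Serre's property (FA) is co-Hopfian and has locally finite outer automorphism group.
It also follows that a torsion-free lacunary hyperbolic group is co-Hopfian if and only if it is neither $\Z$ nor a non-trivial free product.
The word ``locally'' cannot be dropped from the description of the edge groups.

\begin{mthm}[see Theorem~\ref{res: example}]
There is a lacunary hyperbolic group that is not co-Hopfian, has an outer automorphism of infinite order, and does not split over any finite or virtually cyclic subgroup.
\end{mthm}

We do not describe $\Out(G)$ when $G$ splits over a locally finite subgroup.
The converse of Theorem~\ref{thmA} already fails for hyperbolic groups, see \cite{Lev05}.

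\medskip
The main difficulty comes from unbounded torsion.
The $\R$-trees that arise may have infinite ascending chains of arc stabilizers, so the theorems of \cite{BF95,Gui} are not available.
No general substitute can exist: Minasyan constructed a finitely generated group with (FA) acting without fixed point on an $\R$-tree with finite arc stabilizers \cite{Min}.

We use instead an extra symmetry.
As in \cite{CG}, endomorphisms of $G$ lift to $G_k$.
From the trees of cylinders of Guirardel and Levitt \cite{GL11,GL15} we build simplicial trees preserved by these lifts, in which no segment of length five is periodic.
If these trees stay bounded, we get a splitting from their simplicial limit and Scott's lemma.
If they diverge, the endomorphisms act isometrically on the limiting $\R$-tree.
The heart of the paper, Theorem~\ref{res: key}, is an elementary argument showing that some orbit in this $\R$-tree then meets every arc in a finite set.
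As in \cite{Lev94}, such an orbit defines a splitting.
The argument is close in spirit to the study of piecewise isometries through their germs, as in \cite{Cor}, and to that of interval translation maps \cite{BK}.

\section{Lacunary hyperbolic groups and trees}

\subsection{Lifting morphisms}

The following statement is all that we use about lacunary hyperbolicity, outside Section~\ref{sec: example}.

\begin{theo}[{\cite[Theorem~3.3]{OOS}, \cite[Section~3.1]{CG}}]\label{res: lifting}
A lacunary hyperbolic group $G$ is the direct limit of a sequence of epimorphisms between hyperbolic groups $G_k$ with the following property.
Every endomorphism of $G$ lifts, for all large $k$, to endomorphisms of $G_k$ that commute with the maps $G_k\to G_{k+1}$.
\end{theo}

An identity between elements of $G$ holds in $G_k$ for large $k$.
Hence mutually inverse automorphisms eventually lift to mutually inverse automorphisms.
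We keep the same letter for a morphism and its lifts.

\begin{defi}
A \emph{system} $(L,\Phi)$ is a finitely generated group $L$ with a finite family $\Phi$ of endomorphisms, of one of two kinds.
In the \emph{invertible} case, $\Phi$ consists of pairs of mutually inverse automorphisms, and $\Gamma$ denotes the free group on one member of each pair.
In the \emph{cyclic} case, $\Phi=\{\phi\}$ and $\Gamma=\{\phi^n\mid n\geq0\}$.
We write $\cP=\cP(L,\Phi)$ for the set of elements of $L$ whose conjugacy class has a finite $\Gamma$-orbit.
\end{defi}

We say that $(G,\Phi)$ is the \emph{limit} of systems $(L_k,\Phi)$ if $G$ is the direct limit of epimorphisms $L_k\to L_{k+1}$ commuting with $\Phi$.
We then fix a finite generating set $S$ of the first group and use its images in all the others.
We also fix a non-principal ultrafilter $\omega$, to which the words ``almost all $k$'' refer.

\subsection{Splittings}

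An \emph{$L$-tree} is a simplicial tree on which $L$ acts without inversion.
It is \emph{relative to} a subset $\cP\subset L$ if every element of $\cP$ is elliptic.
The group $L$ \emph{splits} over a given kind of subgroup if it has an $L$-tree without fixed point whose edge stabilizers are of this kind.
A tree \emph{dominates} another if it maps equivariantly to it.
We often use Serre's lemma \cite{Ser}: if finitely many elements and their pairwise products are elliptic, they have a common fixed point.

The \emph{displacement} of an $L$-tree is
\[
D(T)=\min_x\max_{s\in S}d(x,sx),
\]
where $x$ ranges over the vertices.
Let $G=\varinjlim L_k$, and let $T_k$ be $L_k$-trees with bounded displacement, attained at $x_k$.
The vertices of the ultraproduct at finite distance from $(x_k)$ form a $G$-tree $T_\omega$.
A finitely generated subgroup of $G$ fixes a vertex or an edge $(v_k)$ if and only if lifts of its generators fix $v_k$ for almost all $k$.
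In particular, if the $T_k$ have no fixed point, neither has $T_\omega$.

\begin{lemm}\label{res: accessibility}
Let $L$ be a finitely generated group whose finite subgroups have bounded order, and let $\cP\subset L$.
\begin{enumerate}
\item For each $m$, among the trees relative to $\cP$ with edge stabilizers of order at most $m$, there is one that dominates all the others. We call it \emph{maximal}.
\item If $L$ splits over a finite group relative to every finite subset of $\cP$, then it does so relative to $\cP$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $N$ bound the orders of finite subgroups.
For a minimal tree $V$ with finite edge stabilizers, let $p(V)$ be the number of orbits of vertices with infinite stabilizer.
Summing over orbits, with $1/\infty=0$, put
\[
\chi(V)=\sum_e\frac1{|L_e|}-\sum_v\frac1{|L_v|},\qquad \kappa(V)=2\,N!\,\chi(V)-p(V).
\]
Collapse one edge of $V/L$.
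If it is not a loop and its group equals the group of an endpoint, neither $\kappa$ nor the elliptic subgroups change.
In all other cases $\kappa$ decreases: either $\chi$ drops by at least $1/N!$ and $p$ by at most one, or $\chi$ is unchanged and $p$ increases.
Trees with the same elliptic subgroups are related by collapses of the first kind and their inverses \cite{For}.
When no such collapse is possible, the number of edges of $V/L$ is bounded \cite{Lin}.
So $\kappa$ depends only on the elliptic subgroups and takes finitely many values.

Given $V$ and $V'$, there is a refinement of $V'$ whose elliptic subgroups are those elliptic in both, and each of whose edge stabilizers fixes an edge in $V$ or $V'$ \cite[Proposition~2.2]{GL17}.
Hence if $V$ dominates $V'$, then either $\kappa(V)>\kappa(V')$ or $V'$ dominates $V$.
For (1), take a tree maximizing $\kappa$.
For (2), enumerate $\cP$ and take a maximal tree relative to the first $n$ elements, with $m=N$.
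Each of these trees dominates the next, so their elliptic subgroups are eventually the same.
\end{proof}

\subsection{Subgroups of hyperbolic groups}

In this subsection $L$ is a finitely generated group that embeds in a hyperbolic group $H$ and is not virtually cyclic.
By a \emph{Fuchsian} group we mean a non-elementary convex cocompact discrete subgroup of $\mathrm{Isom}(\mathbb H^2)$.
Such a group has no non-trivial finite normal subgroup.

\begin{theo}[{\cite[Theorems~9.14 and~9.18]{GL17}}]\label{res: jsj}
Assume that $L$ does not split over a finite group relative to $\cP\subset L$.
There is a minimal $L$-tree relative to $\cP$, the \emph{canonical JSJ tree}, invariant under all automorphisms preserving $\cP$, with the following properties.
\begin{enumerate}
\item Edge stabilizers are two-ended and the tree is bipartite.
The vertices of one class, called \emph{elementary}, have as stabilizers pairwise distinct maximal two-ended subgroups.
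\item Every other vertex is rigid or QH.
The stabilizer of a \emph{rigid} vertex is elliptic in all splittings over virtually cyclic groups relative to $\cP$.
The stabilizer $Q$ of a \emph{QH} vertex maps with finite kernel onto a Fuchsian group.
Its boundary subgroups are exactly the maximal two-ended subgroups of $Q$ that contain an incident edge group or an element of $\cP$ of infinite order.
\end{enumerate}
\end{theo}

The next statement is Paulin's theorem, in a form that allows $\cP$ to be infinite.

\begin{prop}\label{res: rips}
Let $j_n\colon L\to H$ be pairwise non-conjugate embeddings.
Assume that for each $g\in\cP\subset L$ the elements $j_n(g)$ lie in finitely many conjugacy classes.
Then $L$ splits over a virtually cyclic (possibly finite) group relative to $\cP$.
\end{prop}

\begin{proof}
By Lemma~\ref{res: accessibility} we may assume that $L$ does not split over a finite group relative to some finite $\cP_0\subset\cP$.
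The Bestvina--Paulin construction gives a non-trivial minimal action on an $\R$-tree in which the elements of $\cP$ are elliptic.
Arc stabilizers are virtually cyclic, and stabilizers of tripods and of unstable arcs are finite \cite[Section~1]{WR}.
By \cite[Theorem~5.1]{Gui}, applied relative to $\cP_0$, the action is a graph of actions of simplicial, axial and Seifert type.
Axial pieces do not occur, since amenable subgroups of $H$ are virtually cyclic.
An edge of a simplicial piece, or an essential simple closed curve in a Seifert piece, gives the splitting.
Every element elliptic in the $\R$-tree is elliptic in it.
\end{proof}

We need two more results, due to Rips and Sela in their original form \cite{RS,Sel99}, and to Weidmann and Reinfeldt in this generality.
The second is the standard consequence of the shortening argument \cite[Section~4]{WR}.

\begin{theo}[\cite{WR}]\label{res: shortening}
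Let $H$ be a hyperbolic group.
\begin{enumerate}
\item $H$ is equationally Noetherian.
\item A finitely generated one-ended group has only finitely many embeddings into $H$, up to conjugation in $H$ and precomposition by automorphisms.
\end{enumerate}
\end{theo}

Suppose that $O_1\to O_2\to\cdots$ are epimorphisms between finitely generated subgroups of an equationally Noetherian group $E$.
The decreasing sequence of algebraic sets $\Hom(O_n,E)$ stabilizes, and $\Hom(O_n,E)$ contains an embedding of $O_n$.
So the maps are eventually isomorphisms.
We use this for $E=H$, and for Fuchsian groups with $E=\mathrm{GL}_3(\R)$.

\section{Limits of invariant trees}

\begin{defi}\label{def: admissible}
Let $(L,\Phi)$ be a system. An $L$-tree $T$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item For each $\phi\in\Phi$ there is an injective simplicial map $h_\phi\colon T\to T$ with $h_\phi(gx)=\phi(g)h_\phi(x)$. In the invertible case $h_{\phi^{-1}}=h_\phi^{-1}$.
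\item Segments of length $5$ have finite pointwise stabilizers.
\item The action of $\Gamma$ on the set of $L$-orbits of oriented segments of length $5$ has no finite orbit.
\end{enumerate}
\end{defi}

The goal of this section is the following result. Hyperbolicity plays no part in it.

\begin{theo}\label{res: key}
Let $(G,\Phi)$ be the limit of systems $(L_k,\Phi)$, and let $T_k$ be an admissible $L_k$-tree.
If $D(T_k)$ is unbounded, then $G$ splits over a locally finite subgroup.
\end{theo}

We first check that the maps $h_\phi$ do not move base points too far.

\begin{lemm}\label{res: base point}
If $T_k$ is admissible and its displacement $D_k\geq1$ is attained at $x_k$, then $d(x_k,h_\phi x_k)=O(D_k)$ for every $\phi\in\Phi$.
\end{lemm}

\begin{proof}
Let $u$ be a product of at most two generators that is hyperbolic in $T_k$.
Its translation length $\tau$ is at most $2D_k$, and $h_\phi$ maps the axis of $u$ onto that of $\phi(u)$.
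Suppose that these two axes share a segment of length $\tau+5$ for every $\phi$.
Then the finitely many orbits of segments of length $5$ in the axis of $u$ form a $\Gamma$-invariant set, which is excluded.

So for some $v\in\Phi(u)$, the axes of $u$ and $v$ share no segment of length $2D_k+5$.
The same is then true of the axes of $\phi(u)$ and $\phi(v)$, for any $\phi\in\Phi$.
Both $x_k$ and $h_\phi x_k$ lie within $O(D_k)$ of each of these two axes, and the lemma follows.
\end{proof}

For the rest of this section we assume that $D_k\to\infty$ and that $G$ does not split over a locally finite subgroup.
We shall reach a contradiction.

\subsection{Labels on the limit tree}

Let $X$ be the $\R$-tree obtained as the $\omega$-limit of $(T_k,d/D_k,x_k)$.
Let $F$ be the subgroup of the ultraproduct of the $L_k$ consisting of the sequences with $d(x_k,g_kx_k)=O(D_k)$.
It contains $G$ and acts on $X$.
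By Lemma~\ref{res: base point}, each $\phi\in\Phi$ induces an endomorphism of $F$ and a $\phi$-equivariant isometric embedding $h_\phi\colon X\to X$.
The group $G$ has no fixed point in $X$.
Its minimal subtree $T$ is the union of its axes, so $h_\phi(T)\subset T$.

A \emph{turn} is the germ of an oriented arc of $X$ at an interior point.
Let $\Omega$ be the set of $F$-orbits of turns.
The \emph{label} of an oriented arc of length $\ell$ is the associated map $(0,\ell)\to\Omega$.
If two labels agree at one point, they agree near that point.
A \emph{direction} is the germ at $0$ of the label of an arc of $T$.
Through the maps $h_\phi$, $\Gamma$ acts on $\Omega$, on labels and on directions.
The action commutes with reversal of orientation, and is by bijections in the invertible case.

Fix $o\in T$.
Choose a finite symmetric generating set $S'\ni1$ of $G$ in which only $1$ fixes $o$.
(Multiply the generators that fix $o$ by one that does not.)
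Let $K$ be the convex hull of $S'o$.
Let $M$ be the disjoint union of the open oriented arcs $(so,s'o)$, for $s,s'\in S'$, and let $\pi\colon M\to\Omega$ be the label.
We identify each component of $M$ with an interval of $\R$.
Intervals of $M$ are open and non-empty.
Two points of $M$ with the same label are called \emph{twins}.

Every arc of $T$ can be cut into finitely many pieces, each having the label of an interval of $M$.
Hence for each $\gamma\in\Gamma$ the set
\[
Z_\gamma=\{x\in M\mid \gamma\pi(x)\notin\pi(M)\}
\]
is finite.
A point is \emph{singular} if it lies in $Z_\phi$ for some $\phi\in\Phi$, and \emph{persistent} if it lies in no $Z_\gamma$.
Both notions depend only on the label.
In particular, a point with infinitely many twins is persistent.

We fix $\eps>0$ with the following properties.
\begin{itemize}
\item[(a)] If an interval $J\subset M$ has length at most $\eps$ and contains no singular point, then for each $\phi\in\Phi$ the arc $h_\phi J$ has the label of an interval of $M$.
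\item[(b)] The singular points are the centres of disjoint intervals of length $4\eps$. If two singular points are twins, these intervals have the same label.
\end{itemize}
To get (a), cut the image of each component of $M$ into pieces as above.
There are finitely many cut points.
Each non-singular one has a neighbourhood whose image has the label of an interval of $M$, and we take $\eps$ smaller than the radii of these neighbourhoods.

\begin{lemm}\label{res: twins}
All but countably many points of $M$ have infinitely many twins.
Every interval of $M$ contains two distinct twins.
\end{lemm}

\begin{proof}
The tree $T$ is a countable union of arcs, so it has countably many branch points.
Let $x\in M$ be neither a branch point nor a point of $Go$, and suppose that it has finitely many twins.
Then $Gx$ meets $K$, hence every arc of $T$, in a finite set.
The incidence graph between the points of $Gx$ and the components of $T\setminus Gx$ is a $G$-tree.
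It has no fixed point since $x$ lies on an axis.

Let $A$ be a finitely generated subgroup of an edge stabilizer.
Up to conjugacy it fixes an arc $J\subset T$ with $x$ in its interior.
Suppose that a generator $a$ of $A$ is hyperbolic in $T_k$ for almost all $k$.
Its translation length is $o(D_k)$ and its axis approximates $J$.
Suitable sequences of powers of $a$ are elements of $F$ translating along $J$ by arbitrarily small positive amounts.
This gives $x$ infinitely many twins, a contradiction.
So the generators of $A$ are elliptic in almost every $T_k$, where they fix a common segment of length comparable to $D_k$.
Hence $A$ is finite, and $G$ splits over a locally finite subgroup.
This contradiction proves the first assertion.

Suppose that $\pi$ is injective on an interval $I$.
The map from the open set $\pi^{-1}(\pi(I))$ to $I$ sending a point to its twin is a local isometry.
Since $M$ has finite length, almost all its fibres are finite, contrary to the first assertion.
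\end{proof}

\subsection{Traps}

A \emph{trap} is a non-empty finite family of open oriented arcs $A_i\subset T$, with compact subarcs $B_i\subset A_i$, such that each $\phi\in\Phi$ sends every value of the label on $\bigcup A_i$ to a value of the label on $\bigcup B_i$.
In the cyclic case we allow $\phi$ to be replaced by a positive power.

\begin{lemm}\label{res: no trap}
There is no trap.
\end{lemm}

\begin{proof}
Suppose there is one, and choose compact arcs $C_i\subset A_i$ containing $B_i$ in their interior.
For each $\phi$, cover $C_i$ by finitely many open arcs $J\subset A_i$ such that $fh_\phi(\bar J)$ lies in the interior of some $C_j$, for some $f\in F$.
Approximate $A_i$ by a segment of $T_k$, and $C_i$ and $J$ by subsegments $C_i^k$ and $J^k$.
The endpoints of $f_kh_\phi(J^k)$ are within $o(D_k)$ of $C_j^k$.
As $T_k$ is a tree, this segment lies in $C_j^k$, except for two ends of length $o(D_k)$.

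The arcs $J$ form an open cover of $C_i$.
So for almost all $k$, each segment of length $5$ in $C_i^k$ lies in some $J^k$ and avoids these ends.
The orbits of segments of length $5$ in $\bigcup C_i^k$ thus form a finite set invariant under $\Phi$, or under a power of $\phi$ in the cyclic case.
This contradicts admissibility.
\end{proof}

\begin{lemm}\label{res: no periodic}
Every direction has an infinite $\Gamma$-orbit.
\end{lemm}

\begin{proof}
Suppose that $d_1$ has a finite orbit $\{d_1,\dots,d_r\}$.
Represent these directions by arcs $I_i$ of a common small length $\eta$, so that $h_\phi I_i$ has the label of $I_j$ whenever $\phi d_i=d_j$.
By Lemma~\ref{res: twins}, the label of $I_1$ takes the same value at two points $0<a<b<\eta$.
It then agrees on neighbourhoods of $a$ and $b$ of some radius $\rho<b-a$.
The same holds on each $I_i$.
The subarcs of the $I_i$ parametrized by $(a-\rho,b+\rho)$ and $[a,b]$ form a trap.
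\end{proof}

\begin{lemm}\label{res: no persistent}
No interval of $M$ consists of persistent points.
\end{lemm}

\begin{proof}
Suppose that there is such an interval, of length $\eta\leq\eps$.
Let $W$ be the union of all intervals of length $\eta$ consisting of persistent points.
It has finitely many components and is stable under reversal.
By (a), the image under $h_\phi$ of an interval of length $\eta$ in $W$ has the label of an interval in $W$.

Call a direction \emph{inner} if it is issued from a point of $W$.
Call it an \emph{end direction} if it points into a component of $W$ from an endpoint of this component.
Then $\Phi$ sends inner directions to inner directions, and it sends each of the finitely many end directions to an inner or an end direction.
In the invertible case, the end directions that are not inner form a finite invariant set, which is empty by Lemma~\ref{res: no periodic}.
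In the cyclic case, the same lemma shows that some power of $\phi$ sends all end directions to inner ones, and we replace $\phi$ by this power.

Now each endpoint of $W$ has a collar in $W$ whose images under $\Phi$ have the labels of relatively compact intervals of $W$.
Each point of $W$ has a neighbourhood with the same property.
By compactness, $\Phi\pi(W)\subset\pi(B)$ for some compact $B\subset W$.
This gives a trap.
\end{proof}

\subsection{The invertible case}

For $x\in M$, let $d(x)$ be the germ of $t\mapsto\pi(x+t)$ at $0^+$.
A \emph{fork} is a pair $x,y\in M$ with $d(x)=d(y)$ and $\pi(x)\neq\pi(y)$.
It has \emph{width} $\eta<\eps$ if $(x,x+\eta)$ and $(y,y+\eta)$ are intervals of $M$ with the same label.
These intervals contain no singular point: otherwise (b) would give $\pi(x)=\pi(y)$.

Let $\Delta_0$ be the finite set of directions $d(z)$, for $z$ singular.
If $d(x)\notin\Delta_0$, then $x$ and $y$ are not singular either.
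By (a), and since $\phi$ is injective on $\Omega$, we get:
\begin{itemize}
\item[$(*)$] If a fork $(x,y)$ has width $\eta$ and $d(x)\notin\Delta_0$, then for each $\phi\in\Phi$ there is a fork $(x',y')$ of width $\eta$ such that $(x',x'+\eta)$ has the label of $h_\phi(x,x+\eta)$.
\end{itemize}

The Schreier graph of $\Gamma$ acting on directions is locally finite, and its components are infinite by Lemma~\ref{res: no periodic}.
Let $\Delta$ be the union of $\Delta_0$ and of the finite components of its complement.
This set is finite.

\emph{Every fork satisfies $d(x)\in\Delta$.}
Otherwise $(*)$ provides forks $(x_n,y_n)$ of a fixed width $\eta$ such that $d(x_n)$ is at distance more than $n$ from $\Delta_0$.
By $(*)$ again, $(x_n,x_n+\eta)$ misses $Z_\gamma$ whenever $\gamma$ has length at most $n$.
A subsequence of these intervals converges to an interval of persistent points, contrary to Lemma~\ref{res: no persistent}.

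For each $b\in\Delta$ choose $\gamma_b\in\Gamma$ with $\gamma_bb\notin\Delta$, and put $Z=\bigcup_bZ_{\gamma_b}$.
\emph{Every fork has a point in $Z$.}
Indeed, if $d(x)=b$ and $x,y\notin Z$, then $\gamma_b\pi(x)$ and $\gamma_b\pi(y)$ are the labels of a fork whose direction is outside $\Delta$.

Let $I\subset M$ be an interval that avoids the finite set $Z$ and its reverse.
Let $x$ and $x+s$ be twins in $I$, with $s>0$.
The set of $t\in I\cap(I-s)$ such that $\pi(t)=\pi(t+s)$ is open.
An endpoint of one of its components inside $I\cap(I-s)$ would give a fork in $I$ or in its reverse.
So $\pi$ is $s$-periodic on $I$.
By Lemma~\ref{res: twins} we can take $s$ arbitrarily small.
Hence every point of $I$ has infinitely many twins, and is persistent.
This contradicts Lemma~\ref{res: no persistent}, and proves Theorem~\ref{res: key} in the invertible case.

\subsection{The cyclic case}

Write $h=h_\phi$.
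We first encode the dynamics of $h$ by a piecewise isometry of a finite union of intervals.
Piecewise isometries are considered up to finite sets.

Call an arc of $T$ \emph{short} if it has length at most $\eps$ and has the label of an interval of $M$.
Call $\sigma\in\Omega$ \emph{singular} if it is the label of a singular point, and write $\bar\sigma$ for its reverse.
If $J$ is short, then by (a) and Lemma~\ref{res: no persistent} there is a least $n=n(J)\geq0$ such that the label of $h^nJ$ takes a singular value.
The arcs $J,hJ,\dots,h^nJ$ are short, and by (b) the last one takes a singular value exactly once.

For each singular $\sigma$, choose $z$ with $\pi(z)=\sigma$ and put $J_\sigma=(z,z+\eps)$.
By (b), its label depends only on $\sigma$, and $n(J_\sigma)\geq1$.
Let $Y$ be the disjoint union of intervals $Y_{\sigma,i}=[0,\eps]$, for $0\leq i<n(J_\sigma)$.
We give $Y_{\sigma,i}$ the label of $h^iJ_\sigma$, which takes no singular value.

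A short arc whose label takes the singular value $\sigma$ at $z$ has a \emph{standard chart} to $Y$.
It sends $z+t$ to $t\in Y_{\sigma,0}$ and $z-t$ to $t\in Y_{\bar\sigma,0}$.
It preserves labels, up to reversal where it reverses orientation.
Define $\psi\colon Y\to Y$ as the identity $Y_{\sigma,i}\to Y_{\sigma,i+1}$ if $i+1<n(J_\sigma)$, and as the standard chart of $h^{n(J_\sigma)}J_\sigma$ on the last interval.
Then $\psi$ transforms labels by $\phi$.
Its \emph{break points} are the points whose label is sent by $\phi$ to a singular value.
It is an isometry on each interval that contains none.

For a short arc $J$ and $n\geq n(J)$, define $c_n^J\colon J\to Y$ by
\[
c^J_n=\psi^{\,n-n(J)}\circ(\text{standard chart})\circ h^{n(J)}.
\]
This map depends only on the label of $J$, and is unchanged by reversal.

If $J'\subset J$, then $c^{J'}_n$ is the restriction of $c_n^J$ for $n\geq n(J')$.
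This is clear if $n(J')=n(J)$.
Otherwise $c_n^J$ maps $J'$ isometrically into one interval of $Y$ for $n(J)\leq n<n(J')$.
For $n=n(J')-1$ the image contains a break point in its interior.
The next map is therefore given by the standard chart of $h^{n(J')}J'$.

Any finite subtree of $T$ can be cut into short arcs.
It thus carries piecewise isometries $c_n$ to $Y$, defined for large $n$ and eventually independent of the subdivision.
On given finite subtrees and for large $n$, we have
\begin{equation}\label{eqn: charts}
c_{n+1}=\psi\circ c_n=c_n\circ h,
\end{equation}
and $c_n$ agrees on two given arcs with the same label.
In particular $c_n\circ g=c_n$ for a given $g\in G$.

Let $R_n$ be the closure of $c_n(K)$, a finite union of non-degenerate intervals.
For a germ $\xi$ of arc issued from a point of $K$, let $c_n(\xi)\in Y$ be the limit of $c_n$ along $\xi$.
A point of $K$ is a \emph{jump} of $c_n$ if these limits are not all equal there.
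Let $\cJ_n$ be the finite set of all limits of $c_n$ at its jumps.

\begin{lemm}\label{res: jumps}
For large $n$ we have $R_{n+1}\subset R_n$ and $\cJ_{n+1}\subset\cJ_n$.
\end{lemm}

\begin{proof}
Choose a ball $B$ in $(G,S')$ such that $K'=\bigcup_{g\in B}gK$ contains $hK$.
Take $n$ so large that $c_n$ is defined on $K'$, and that \eqref{eqn: charts} and $c_n\circ g=c_n$ hold on $K$ for $g\in B$.
The first inclusion follows.

Let $\xi,\xi'$ be germs of $K$ at a point $x$, with $c_{n+1}(\xi)\neq c_{n+1}(\xi')$.
Colour each component of $K'\setminus\{hx\}$ by the limit of $c_n$ along the corresponding germ at $hx$.
There are at least two colours, one of which is $c_n(h\xi)=c_{n+1}(\xi)$.
For $s\in S'\setminus\{1\}$, the trees $gK$ and $gsK$ share the non-degenerate arc $[go,gso]$.
Since $B$ is connected, some $gK$ with $g\in B$ carries both the colour $c_n(h\xi)$ and another one.
Then $g^{-1}hx$ is a jump of $c_n$ in $K$, and $c_{n+1}(\xi)\in\cJ_n$.
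\end{proof}

Put $P=\bigcap R_n$, the intersection being over large $n$.
The sets $\cJ_n$ stabilize to a finite subset $\cJ$ of $P$.
If $\cJ$ is empty, then $R_n$ is connected for large $n$.
Otherwise each component of $R_n$ meets $\cJ$, since $K$ is connected.
In both cases the number of components of $R_n$ is bounded, and each of them meets $P$.

By Lemma~\ref{res: twins}, for almost every $x\in K$ the cardinality $m_n(x)$ of the fibre of $c_n|_K$ through $x$ tends to infinity.
By dominated convergence, the length
\[
|R_n|=\int_K\frac{dx}{m_n(x)}
\]
tends to zero.
So $P$ is finite.

It follows that for large $n$, the set $R_n$ is a union of tiny intervals $[p,y]$ with $p\in P$.
They contain no break point in their interior, and their germs at $P$ do not depend on $n$.
By \eqref{eqn: charts}, $\psi$ maps each of them isometrically into $R_{n+1}$, and these images cover $R_{n+1}$.
The image of the endpoint $p$ lies in every $R_{n+1}$, hence in $P$.
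So $\psi$ preserves the distance to $P$ on $R_n\setminus P$.
The maximum of this distance on $R_n$ is thus positive and eventually constant.
This contradicts $|R_n|\to0$, and completes the proof of Theorem~\ref{res: key}.

\section{Splittings over finite groups}

\subsection{Bounded trees of cylinders}

Let $U$ be an $L$-tree with finite edge stabilizers.
A \emph{family of cylinders} in $U$ is an invariant family of non-degenerate subtrees such that every edge lies in exactly one of them, and all edges of a cylinder have the same stabilizer.
The incidence graph between vertices and cylinders is an $L$-tree, which we denote by $T(U)$.

\begin{prop}\label{res: bounded}
Let $G=\varinjlim L_k$.
Let $U_k$ be an $L_k$-tree without fixed point, with finite edge stabilizers and a family of cylinders.
If $D(T(U_k))$ is bounded, then $G$ splits over a locally finite subgroup.
\end{prop}

The proof uses \emph{Scott's lemma}, in the general form due to Delzant \cite{Sco,Swa}, see also \cite[Section~2]{Gui}: the direct limit of a sequence of epimorphisms between finitely generated groups that split over the trivial group also splits over the trivial group.
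We need a relative version.

\begin{lemm}\label{res: scott}
Let $Q$ be the direct limit of groups $Q_n$.
Assume that $Q_n$ is generated by the image of a fixed finite subset of $Q_1$ and by finitely generated subgroups $P_{1,n},\dots,P_{p,n}$.
Assume that $P_{i,n}$ maps into $P_{i,n+1}$, with non-trivial limit $P_i$.
If each $Q_n$ splits over the trivial group with the $P_{i,n}$ elliptic, then $Q$ splits over the trivial group with the $P_i$ elliptic.
\end{lemm}

\begin{proof}
Fix $i$.
Let $F_\infty$ be free on $y_1,y_2,\dots$, and choose compatible generators $y_1,\dots,y_{r_n}$ of the groups $P_{i,n}$.
The relations of $P_{i,n}$ normally generate an increasing sequence of subgroups $N_n\triangleleft F_\infty$, and $P_{i,n}$ embeds in $F_\infty/N_n$.
Embed $F_\infty$ in $F_2$ so that each normal subgroup of $F_\infty$ is the trace of its normal closure in $F_2$ \cite{HNN,Ols}.
Then $P_{i,n}$ embeds in $\hat P_{i,n}=(F_2/\langle\!\langle N_n\rangle\!\rangle)\times\Z^2$, and $\hat P_{i,n}$ maps onto $\hat P_{i,n+1}$.

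Let $\hat Q_n$ be obtained by amalgamating each $\hat P_{i,n}$ to $Q_n$ along $P_{i,n}$.
This group is finitely generated, splits over the trivial group, and maps onto $\hat Q_{n+1}$.
The limit $\hat Q$ is obtained by amalgamating groups $\hat P_i$ to $Q$ along the $P_i$.
By Scott's lemma it splits over the trivial group.
Each $\hat P_i$ has a central $\Z^2$, so it is elliptic.
If $Q$ were elliptic, the $\hat P_i$ would fix the same vertex, because $P_i\neq1$.
So $Q$ is not elliptic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res: bounded}]
Let $T$ be a minimal subtree of the $G$-tree $T_\omega$ associated with the trees $T(U_k)$.
Some element of $G$ is hyperbolic in almost every $U_k$.
So $T$ contains a vertex $Y=(Y_k)$ of cylinder type, even if it is a point.
Let $N$ be its stabilizer.
Let $P_1,\dots,P_p$ be the stabilizers of representatives $(Y,y_i)$ of the $N$-orbits of edges of $T$ at $Y$.
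The group $N$ is generated by the $P_i$ and a finite set \cite[Lemma~1.11]{Gui}.
We may assume that no $P_i$ is locally finite.

\emph{Some $g\in N$ is hyperbolic in almost every $Y_k$.}
This is clear if $T$ is a point.
Otherwise take two edges $(Y,y)$ and $(Y,y')$ of $T$, with stabilizers $P$ and $P'$.
The group $P\cap P'$ is locally finite, because the $U_k$ have finite edge stabilizers.
So we can choose $a\in P\setminus P'$ and $a'\in P'\setminus P$.
An element that fixes an edge of $Y_k$ fixes all of it.
Hence $y_k$ and $y'_k$ are the only fixed points of $a$ and $a'$ in $Y_k$, and $g=aa'$ is hyperbolic.

Lift to the free group on $S$ a finite set $A\ni g$ that generates $N$ together with the $P_i$.
Lift also exhaustions of the $P_i$ by finite sets $B_{i,n}$.
Choose $k_1<k_2<\cdots$ such that, for $k=k_n$, the sets $A$ and $B_{i,n}$ preserve $Y_k$, the set $B_{i,n}$ fixes $y_{i,k}$, and $g$ is hyperbolic in $Y_k$.
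Let $N_n<L_{k_n}$ be generated by these sets, so that $N=\varinjlim N_n$.
Let $C_n$ be the finite kernel of its action on $Y_{k_n}$.

The image of $C_n$ in $N_{n+1}$ is finite and normalized by $g$.
It therefore fixes an edge of $Y_{k_{n+1}}$, and lies in $C_{n+1}$.
So $C=\varinjlim C_n$ is a locally finite normal subgroup of $N$.
The group $N_n/C_n$ acts on $Y_{k_n}$ with trivial edge stabilizers and no fixed point.
The $P_i$ have non-trivial images in $N/C$.
By Lemma~\ref{res: scott}, $N$ splits over $C$ with the $P_i$ elliptic.
Refine $T$ at $Y$ by this splitting and collapse the old edges.
We get a splitting of $G$ over $C$.
\end{proof}

\subsection{Lasting trees}

Let $(L,\Phi)$ be a system.
An $L$-tree is \emph{lasting} if it is relative to $\cP(L,\Phi)$, has finite edge stabilizers, and no subgroup $\gamma(L)$, $\gamma\in\Gamma$, is elliptic.
In the invertible case the last condition just means that there is no fixed point.

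\begin{prop}\label{res: lasting}
Let $(G,\Phi)$ be the limit of systems $(L_k,\Phi)$.
Assume that the finite subgroups of each $L_k$ have bounded order, and that the maps in $\Phi$ are injective on $L_k$.
If infinitely many $L_k$ have a lasting tree, then $G$ splits over a locally finite subgroup.
\end{prop}

\begin{proof}
Let $L=L_k$ have a lasting tree.
We construct an admissible tree $T$ and a tree $U'$ as in Proposition~\ref{res: bounded}, such that $D(T(U'))\leq D(T)$.
The result then follows from Theorem~\ref{res: key} if the displacements of the trees $T$ are unbounded, and from Proposition~\ref{res: bounded} otherwise.

Let $m$ be the least integer such that some lasting tree has edge stabilizers of order at most $m$.
Let $V$ be a maximal tree for $m$ and $\cP$, chosen without proper invariant subtree.
It is lasting.
For each $\phi\in\Phi$, twisting the action on $V$ by $\phi$ gives a tree relative to $\cP$ with edge stabilizers of order at most $m$.
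So there is a $\phi$-equivariant map $f_\phi\colon V\to V$ sending vertices to vertices.
We use the following observation.
\begin{itemize}
\item[$(\dagger)$] If $C,C'<L$ are finite and the $\Gamma$-images of the pair $(C,C')$ lie in finitely many conjugacy classes, then $C$ and $C'$ have a common fixed point in $V$.
\end{itemize}
Indeed all products $cc'$ lie in $\cP$, so Serre's lemma applies.

\smallskip
\emph{The invertible case.}
All edge stabilizers of $V$ have order $m$.
Their fixed sets form a family of cylinders in $U'=V$.
Let $T$ be obtained from $T(V)$ by deleting the vertices of $V$ that lie in only one cylinder.
This tree has an algebraic description.
Its vertices are the edge stabilizers of $V$, and the maximal elliptic subgroups containing at least two of them.
Adjacency is inclusion.
The maps $f_{\phi^{\pm1}}$ are onto, so $\phi$ permutes the elliptic subgroups and the edge stabilizers.
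Hence $\phi$ acts on $T$.

A segment of length $5$ in $T$ contains two vertices of $V$, so its stabilizer is finite.
It also contains two disjoint cylinders, so its $\Gamma$-orbit is infinite by $(\dagger)$.
Thus $T$ is admissible.

\smallskip
\emph{The cyclic case.}
Collapsing the edges of $V$ with stabilizer of order $m$ gives a tree that is not lasting.
So some $\phi^r(L)$ preserves a subtree $U\subset V$ all of whose edges have stabilizer of order $m$ in $L$.
We let $L$ act on $U$ through $\phi^r$.
The cylinders of $U$ are the non-degenerate subtrees $Y_C=U\cap\Fix(C)$, for $C<L$ of order $m$.

Let $f\colon U\to U$ be $f_\phi$ followed by the projection to $U$.
It is $\phi$-equivariant, and sends $Y_C$ either to a vertex or into the cylinder $Y_{\phi(C)}$.
We extend it to the vertices of $T(U)$ by sending $Y_C$ to $Y_{\phi(C)}$ if this is a cylinder, and to that vertex otherwise.
This map is $1$-Lipschitz.
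So the integers $d(f^nx,f^ny)$ are eventually constant, and their limit is an $L$-invariant pseudo-metric.
The quotient is the vertex set of an $L$-tree $T$, on which $f$ induces an injective $\phi$-equivariant map $h$.

Consider a segment of length $5$ in $T$.
For large $n$ it is represented, after applying $f^n$, by a segment of $T(U)$.
If a finite subset of $L$ fixes the former, then its image under $\phi^n$ fixes the latter for large $n$.
So the stabilizer has order at most $m$.
The segment of $T(U)$ contains disjoint cylinders $Y_C,Y_{C'}$, whose further images under $f$ are the cylinders of $\phi^i(C),\phi^i(C')$.
If the segment of $T$ had a finite $\Gamma$-orbit, then $(\dagger)$ would show that $\Fix(C)$ meets $\Fix(C')$.
Since both meet $U$, they would meet in $U$, a contradiction.

So $T$ is admissible.
For $U'$ we take $U$ with its action twisted by a large power of $\phi$.
It has no fixed point because $V$ is lasting.
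\end{proof}

\section{Structure of the automorphism group}

Let $G=\varinjlim G_k$ be a lacunary hyperbolic group, as in Theorem~\ref{res: lifting}.
Let $\Phi$ be a finite symmetric family of automorphisms of $G$.
After discarding finitely many indices, $(G,\Phi)$ is the limit of invertible systems $(G_k,\Phi)$.
Let $\Gamma_k<\Out(G_k)$ and $\Gamma_\infty<\Out(G)$ be the images of $\Gamma$, and put $\cP_k=\cP(G_k,\Phi)$.
The maps $\Gamma_k\to\Gamma_{k+1}$ are onto, and their direct limit is $\Gamma_\infty$.

\subsection{Actions on trees}

\begin{prop}\label{res: jsj bounded}
Assume that $\Gamma_\infty$ is infinite and that $G$ does not split over a locally finite subgroup.
Then for large $k$, the group $G_k$ does not split over a finite group relative to $\cP_k$.
Moreover, either $G_k=G$ for large $k$, or the canonical JSJ trees $T_k$ relative to $\cP_k$ are eventually non-trivial and have bounded displacement.
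\end{prop}

\begin{proof}
The first assertion is Proposition~\ref{res: lasting}.
As $\Gamma_k$ is infinite, $G_k$ is not virtually cyclic and $T_k$ is defined.

Let us check that $T_k$ is admissible.
A segment of length $5$ contains two elementary vertices at distance $4$, with stabilizers $E$ and $E'$.
Its stabilizer lies in the finite group $E\cap E'$.
Take $z\in E$ and $z'\in E'$ of infinite order.
Their fixed sets lie in the balls of radius one about these two vertices, so $zz'$ is hyperbolic.
The orbits of $z$ under $\Aut(E)$ and of $z'$ under $\Aut(E')$ are finite.
If the segment had a finite $\Gamma$-orbit, we would therefore have $zz'\in\cP_k$, which is impossible.
So $T_k$ is admissible, and $D(T_k)$ is bounded by Theorem~\ref{res: key}.

Suppose that $T_k$ is a point for infinitely many $k$.
By Proposition~\ref{res: rips} this point is not rigid.
So these groups $G_k$ map onto Fuchsian groups $O_k$ with finite kernel.
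The induced epimorphisms between the $O_k$ are eventually isomorphisms.
Then $G_k\to G$ has finite kernel for some $k$, and $G_l=G$ for large $l$.
\end{proof}

\begin{theo}\label{res: paulin}
Let $G$ be a lacunary hyperbolic group.
If $\Out(G)$ is not locally finite, then $G$ splits over a locally virtually cyclic subgroup.
\end{theo}

\begin{proof}
Choose $\Phi$ with $\Gamma_\infty$ infinite.
We may assume that $G$ does not split over a locally finite subgroup.
If $G$ is hyperbolic, we apply Proposition~\ref{res: rips}.
Otherwise the trees $T_k$ of Proposition~\ref{res: jsj bounded} define a $G$-tree $T_\omega$ without fixed point.
A finitely generated subgroup of an edge stabilizer of $T_\omega$ is a quotient of a subgroup of an edge stabilizer of some $T_k$.
So it is virtually cyclic.
\end{proof}

\subsection{Lifting finitely generated subgroups}

In the next two lemmas, $(H,\Phi)$ is an invertible system.
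The group $H$ is non-elementary hyperbolic and does not split over a finite group relative to $\cP=\cP(H,\Phi)$.
The group $H\rtimes\Gamma$ acts on the canonical JSJ tree $T$.

\begin{lemm}\label{res: finite index}
Let $v$ be a QH vertex with stabilizer $Q<H$.
Let $\Lambda<H\rtimes\Gamma$ fix $v$ and have an image of finite index in $\Gamma$.
If $A<Q$ is finitely generated, non-elementary and normalized by $\Lambda$, then $A$ has finite index in $Q$.
\end{lemm}

\begin{proof}
Let $\bar A<O$ be the images of $A<Q$ in the Fuchsian quotient.
By Theorem~\ref{res: jsj}, $\Lambda$ permutes the boundary subgroups of $O$.
By the Dehn--Nielsen--Baer theorem it preserves the cyclic order on the limit set of $O$, up to reversal.
So it permutes the boundary geodesics of the convex hull of the limit set of $\bar A$.
These fall into finitely many $\bar A$-orbits, and are axes of elements of $A$.
These elements thus lie in $\cP$, hence in boundary subgroups of $Q$.
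So $\bar A$ and $O$ have the same convex hull, on which both act cocompactly.
\end{proof}

\begin{lemm}\label{res: twists}
Let $N$ be a subgroup of the image of $\Gamma$ in $\Out(H)$ that acts trivially on $T/H$.
Assume that its image in $\Out(Q)$ is a torsion group for each QH vertex group $Q$.
Then $N$ is finitely generated and virtually abelian.
\end{lemm}

\begin{proof}
We claim that $N$ has finite image in $\Out(H_v)$ for every vertex $v$.
If $v$ is elementary, $\Out(H_v)$ is finite.
If $v$ is QH, then $H_v$ is virtually a free or surface group.
The outer automorphism groups of these are virtually torsion-free, so torsion subgroups of $\Out(H_v)$ are finite.

Let $v$ be rigid.
Edge groups have finite outer automorphism groups, so they are contained in $\cP$.
A splitting of $H_v$ over a virtually cyclic group relative to $\cP\cap H_v$ would thus refine $T$, contradicting rigidity.
By Proposition~\ref{res: rips}, the embeddings $H_v\to H$ given by $N$ fall into finitely many conjugacy classes.
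Since $H_v$ is its own normalizer, the claim follows.

By \cite[Proposition~2.3]{Lev05}, a finite index subgroup of $N$ now lies in the group of twists of $T$.
The latter is a quotient of a finite product of centralizers of edge groups, which are virtually cyclic.
\end{proof}

\begin{theo}\label{res: structure}
Assume that $G$ does not split over a locally finite subgroup.
Then $\Gamma_k\to\Gamma_\infty$ is an isomorphism for all large $k$.
If $\Gamma_\infty$ is a torsion group, it is finite.
\end{theo}

\begin{proof}
The second assertion follows from the first, by Proposition~\ref{res: jsj bounded} and Lemma~\ref{res: twists}.
For the first, it suffices to find one $k$ such that the kernel of $\Gamma_k\to\Gamma_\infty$ is finitely generated.
This is clear if $\Gamma_\infty$ is finite or if $G_k=G$.
So we may assume that the trees $T_k$ are non-trivial with bounded displacement.

By Lemma~\ref{res: base point}, $G\rtimes\Gamma$ acts on $T_\omega$.
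It preserves the minimal $G$-subtree $T$.
Let $\Gamma^0<\Gamma$ be the finite index subgroup acting trivially on $T/G$.
Take the convex hull of $Sy\cup\{y\}$, for some vertex $y\in T$.
For almost all $k$, every vertex of $T_k$ is in the orbit of $v_k$ for one of the finitely many vertices $v$ of this hull.

Fix such a $v$ with $v_k$ QH for almost all $k$, and let $Q_k$ be the stabilizer of $v_k$.
Let $e_1,\dots,e_p$ represent the $G_v$-orbits of edges of $T$ at $v$.
Choose a finite symmetric set of elements $\mu\in G\rtimes\Gamma$ fixing $v$, whose images generate $\Gamma^0$.
Choose $g_{\mu,j}\in G_v$ such that $g_{\mu,j}^{-1}\mu$ fixes $e_j$.
Edge stabilizers of $T$ are locally virtually cyclic and not locally finite.
So we can choose elements $z,z'$ of infinite order fixing two distinct edges at $v$.

Let $A\subset G_v$ be a finite set that contains $z,z'$ and the $g_{\mu,j}$, and generates $G_v$ together with the groups $G_{e_j}$.
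Choose finite sets $B_j\subset G_{e_j}$ such that $\mu A\mu^{-1}\subset\langle A,B_1,\dots,B_p\rangle$ for every $\mu$.
Lift these data.
For all $k$ in some set $I\in\omega$, the above incidences and relations hold in $T_k$ and $G_k\rtimes\Gamma$.

For $k\in I$, let $E_{j,k}<G_k$ be generated by the conjugates of $B_j$ under the group generated by the elements $g_{\mu,j}^{-1}\mu$.
It fixes $e_{j,k}$, so it is finitely generated.
The group $A_k=\langle A,E_{1,k},\dots,E_{p,k}\rangle<Q_k$ is finitely generated and normalized by every $\mu$.
It is non-elementary since it contains $z$ and $z'$.
By Lemma~\ref{res: finite index} it has finite index in $Q_k$.
For $k<l$ in $I$, the group $A_k$ maps onto $A_l$.
The induced epimorphisms between the Fuchsian quotients $\bar A_k$ are eventually isomorphisms.
Fix $k$ beyond this point, simultaneously for all $v$.

Let $\gamma\in\Gamma^0$ be inner on $G$.
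Given $v$, represent it by a word $\lambda$ in the elements $\mu$.
For large $l\in I$, $\lambda$ acts on $G_l$ as conjugation by some $g\in G_l$.
This element normalizes $A_l$, whose only fixed vertex is $v_l$.
So $g\in Q_l$, and a power of $g$ lies in $A_l$.
Hence a power of $\lambda$ is inner on $\bar A_l\cong\bar A_k$.
An automorphism of $Q_k$ that induces the identity on $\bar A_k$ is trivial on the Fuchsian quotient of $Q_k$, so it has finite order.
Therefore a power of $\lambda$ is inner on $Q_k$.

So Lemma~\ref{res: twists} applies to a finite index subgroup of the kernel of $\Gamma_k\to\Gamma_\infty$, and this kernel is finitely generated.
\end{proof}

\section{The co-Hopf property}

Let $\phi$ be an endomorphism of a hyperbolic group $H$.
The groups $H/\ker\phi^n$ embed in $H$, so the kernels stabilize at some $n=N$ by Theorem~\ref{res: shortening}.
We call $L=H/\ker\phi^N$ the \emph{stable quotient}.
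The map $\phi$ induces an injective endomorphism of $L$, and $\phi^N$ induces an embedding $j\colon L\to H$.
If $q\colon H\to L$ is the projection, then $q\circ j=\phi^N$.

\begin{lemm}\label{res: onto}
If the cyclic system $(L,\phi)$ has no lasting tree, then $\phi\colon L\to L$ is onto.
\end{lemm}

\begin{proof}
Let $V$ be maximal among the trees relative to $\cP$ with finite edge stabilizers.
It is not lasting, so $\phi^n(L)$ lies in a vertex group $L'$ for some $n\geq1$.
The group $L'$ is finitely generated, and does not split over a finite group relative to $\cP'=\cP\cap L'$.
Let $\theta\colon L'\to L'$ be the restriction of $\phi^n$.
It suffices to prove that $\theta$ is onto.
Indeed we then have $\phi^n(L')=L'\supset\phi^n(L)$, so $L'=L$ by injectivity.
We may assume that $L'$ is infinite.

\smallskip
\emph{Case 1: $\cP'$ has no element of infinite order.}
Then $L'$ is one-ended.
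If it maps onto a Fuchsian group with finite kernel, it is hyperbolic, hence co-Hopfian \cite{Sel,Moi}.
Assume it does not.
By Theorem~\ref{res: shortening} there are $a>b$ and $\alpha\in\Aut(L')$ such that $j\theta^a$ is conjugate to $j\theta^b\alpha$.

We can arrange that a power of $\alpha$ fixes the conjugacy class of an element $w$ of infinite order.
If two of the maps $j\theta^i$ are conjugate, take $\alpha=\mathrm{id}$.
Otherwise Proposition~\ref{res: rips} shows that the canonical JSJ tree of $L'$, relative to the empty set, is non-trivial.
We then take $w$ in an edge group.

Put $\rho=\phi^N\theta^b\colon L'\to L$ and $r=n(a-b)$.
Applying $q$, we see that $\phi^r\rho$ is conjugate in $L$ to $\rho\alpha$.
So $\phi^{ri}\rho$ is conjugate to $\rho\alpha^i$ for all $i$.
Hence $w\in\cP'$, a contradiction.

\smallskip
\emph{Case 2: $\cP'$ has an element $w$ of infinite order.}
Replace $w$ by one of its images, and $\theta$ by a power composed with an inner automorphism of $L'$, so that $\theta(w)=w$.
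We may assume that $L'\neq\langle w\rangle$, and we identify $L'$ with $j(L')$.
By Lemma~\ref{res: accessibility}, $L'$ does not split over a finite group relative to finitely many elements $w_1=w,w_2,\dots,w_p$ of $\cP'$ of infinite order.
For infinitely many $i$ we have $\theta^i(w_t)=g_{t,i}v_tg_{t,i}^{-1}$, where $v_t\in H$ does not depend on $i$, $v_1=w$ and $g_{1,i}=1$.

Let $\Sigma_1,\dots,\Sigma_p$ be closed surface groups of genus two, each with a standard generator $a_t$.
Form $\hat L$ by amalgamating the $\Sigma_t$ to $L'$ along $a_t=w_t$.
Form $\hat H$ by amalgamating them to $H$ along $a_t=v_t$.
The group $\hat H$ is hyperbolic, since $\langle a_t\rangle$ is malnormal in $\Sigma_t$ \cite{BF92}.
The group $\hat L$ is one-ended.
Indeed, in a tree with finite edge stabilizers the $\Sigma_t$ are elliptic, hence so are the $w_t$ and $L'$, and they all fix the same vertex.

Extend $\theta^i$ to a morphism $\hat L\to\hat H$ that conjugates $\Sigma_t$ by $g_{t,i}$.
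As $\theta^i$ is injective and maps $\langle w_t\rangle$ onto $g_{t,i}\langle v_t\rangle g_{t,i}^{-1}$, the induced map of Bass--Serre trees is locally injective.
So the morphism is an embedding.
The minimal subtree of its image $\hat L_i$ is a copy of the tree of $\hat L$.
It contains the base edge $e$ with stabilizer $\langle w\rangle$, and its edges in the $\hat H$-orbit of $e$ form a single $\hat L_i$-orbit.

By Theorem~\ref{res: shortening}, $\hat L_i$ and $\hat L_{i'}$ are conjugate for some $i<i'$.
By the previous paragraph we can choose the conjugating element to fix $e$.
It then lies in $\langle w\rangle\subset\hat L_i$, so $\hat L_i=\hat L_{i'}$.
Intersecting with $H$ gives $\theta^i(L')=\theta^{i'}(L')$.
Since $\theta$ is injective, it is onto.
\end{proof}

\begin{theo}\label{res: cohopf}
A lacunary hyperbolic group $G$ that does not split over a locally finite subgroup is co-Hopfian.
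\end{theo}

\begin{proof}
Let $\phi$ be an injective endomorphism of $G$.
Lift it to $G_k$, and let $L_k$ be the stable quotient.
Since $\phi$ is injective on $G$, the map $G_k\to G$ factors through $L_k$.
So $(G,\phi)$ is the limit of the systems $(L_k,\phi)$.
By Proposition~\ref{res: lasting}, some $L_k$ has no lasting tree.
By Lemma~\ref{res: onto}, $\phi$ is onto on $L_k$, hence on its quotient $G$.
\end{proof}

\section{Infinitely generated edge groups}\label{sec: example}

The following example is one of the central extensions of small cancellation groups considered in \cite{OOS}, with an additional generator.

\begin{theo}\label{res: example}
There is a lacunary hyperbolic group $G$ that is not co-Hopfian, has an outer automorphism of infinite order, and does not split over any finite or virtually cyclic subgroup.
\end{theo}

\begin{proof}
Take an infinite $C'(1/6)$ family of words in $a,b$, none of them a proper power.
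We choose from it a sequence $r_1,r_2,\dots$ of increasing length, and put
\[
G=\langle a,b,t\mid r_n^2=1,\ r_n\text{ central},\ n\geq1\rangle .
\]
Let $C$ be the central subgroup generated by the $r_n$.
Then $G/C=A*\langle t\rangle$, where $A=\langle a,b\mid r_1,r_2,\dots\rangle$.
This small cancellation presentation is aspherical \cite{LS}, so $C$ is a $\Z/2$-vector space with basis $(r_n)$.

Let $G_k$ be defined by the relations with $n\leq k$.
It is a finite central extension of a finitely presented $C'(1/6)$ group, so it is $\delta_k$-hyperbolic for some $\delta_k\geq1$ depending only on $r_1,\dots,r_k$.
Its subgroup $\langle r_1,\dots,r_k\rangle$ embeds in $G$.
By Greendlinger's lemma, a non-trivial element of the kernel of $G_k\to G$ therefore has length at least $|r_{k+1}|/2$.
Choosing $|r_{k+1}|\geq k\delta_k$ makes $G$ lacunary hyperbolic \cite[Theorem~3.3]{OOS}.

A central element of finite order acts trivially on every minimal $G$-tree.
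So in any splitting of $G$ the edge groups contain the infinite torsion group $C$, and they are not virtually cyclic.

Consider the endomorphisms that fix $a$ and $b$, and send $t$ to $t^2$ and to $ta$ respectively.
The first is the identity on $C$ and is injective but not onto on $G/C$.
So $G$ is not co-Hopfian.
The second is an automorphism.
As $a$ has infinite order in $A$, the elements $ta^n$ are pairwise non-conjugate in $G/C$.
So it has infinite order in $\Out(G)$.
\end{proof}

\end{document}
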